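\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ell}{\mathrm{L}^2}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ex}[1]{\ue^{2\pi\mathrm{i}#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Markov quasi-factors and quasi-discrete spectrum]
{On the Markov quasi-factors of systems with quasi-discrete spectrum}
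\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Markov quasi-factors of a totally ergodic system with
quasi-discrete spectrum (a ``QDS-system''). To such a system we attach a
decreasing chain $E_1\supseteq E_2\supseteq\cdots$ of groups of eigenvalues.

In the first part we show that $\bfY$ is a Markov quasi-factor of a QDS-system
$\bfX$ if and only if $\bfY$ is a QDS-system and
$E_n(\bfY)\subseteq E_n(\bfX)$ for all $n$. In particular, the chain is a
complete invariant for Markov quasi-similarity. It follows that a Markov
quasi-factor of a QDS-system need not be a factor, which settles the question
left open by Haase and Moriakov. There are counterexamples among the affine
maps of the three-dimensional torus.

In the second part we characterize, by three conditions on the chain, those
QDS-systems of finite or infinite order all of whose Markov quasi-factors are
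factors.
\end{abstract}

\maketitle

\section{Introduction}

Between the isomorphism of measure-preserving systems and the unitary
equivalence of their Koopman operators there is room for intermediate
relations. One of them was proposed by Vershik \cite{Ver}. A system $\bfY$ is
a \emph{Markov quasi-factor} of a system $\bfX$ if some Markov operator with
dense range intertwines their Koopman operators, and two systems are
\emph{Markov quasi-similar} if each is a Markov quasi-factor of the other.
Every factor is a Markov quasi-factor, and one would like to know how many
others there are.

For ergodic systems with discrete spectrum there are none, by the Halmos--von
Neumann theorem. Fr\k{a}czek and Lema\'nczyk \cite{FL} proved the same for
weakly mixing simple systems. They also constructed two systems that are Markov
quasi-similar but not weakly isomorphic; these are extensions of an adding
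machine by the group $(\Z/2\Z)^{\Z}$. Later, Ryzhikov and Thouvenot \cite{RT}
showed that all Bernoulli shifts are Markov quasi-similar.

The natural class to consider after discrete spectrum consists of the totally
ergodic systems with quasi-discrete spectrum, or \emph{QDS-systems}. They were
classified by Abramov \cite{Abr}, and their factors are known from the work of
Hahn and Parry \cite{HP} and of Haase and Moriakov \cite{HM}. Pi\k{e}kniewska
\cite{Pie} proved that the class is closed under passing to Markov
quasi-factors. Whether every Markov quasi-factor of a QDS-system is a factor is
recorded as an open question in \cite[Section 6]{HM}. The best result known to
us is \cite[Theorem 6.7]{HM}: the answer is positive if the system has order at
most $2$ and its eigenvalues form a free Abelian group.

The first purpose of this article is to describe the Markov quasi-factors of an
arbitrary QDS-system. Write $\Lambda f=\overline{f}\,Tf$ for unimodular $f$,
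and let $E_n(\bfX)$ be the group of those constants that are of the form
$\Lambda^nf$. Then $E_1(\bfX)$ is the point spectrum, and the groups decrease
with $n$. We prove in Theorem \ref{t.class} that \emph{$\bfY$ is a Markov
quasi-factor of the QDS-system $\bfX$ if and only if $\bfY$ is a QDS-system
and}
\[
E_n(\bfY)\subseteq E_n(\bfX)\qquad\text{for all } n\ge1 .
\]
The groups $E_n$ carry less information than Abramov's invariant, and the
answer to the question above turns out to be negative. For instance, if
$\alpha$ is irrational, then the transformations
\[
(x,y,z)\mapsto(x+\alpha,\ y+2x,\ z+2y),\qquad
(x,y,z)\mapsto(x+\alpha,\ y+2x,\ z+2y+x)
\]
of the three-dimensional torus are Markov quasi-similar, but neither is a
factor of the other (Example \ref{x.torus}).

In the second part (Section 4) we decide exactly when the answer is positive.
By Theorem \ref{t.main}, \emph{every Markov quasi-factor of a QDS-system is a
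factor if and only if its groups $E_n$ satisfy the following three conditions}:
\begin{enumerate}[(C1)]
\item $\Ext(E_{n+1},E_n)=0$ for all $n\ge1$;
\item $E_n/E_{n+1}$ is divisible whenever $E_{n+2}$ is nontrivial;
\item the sequence $(E_n)$ is eventually constant, or the intersection of the
subspaces $\Q\otimes E_n$ of $\Q\otimes E_1$ is zero.
\end{enumerate}
This contains the theorem of Haase and Moriakov, and it covers, for example,
Furstenberg's skew products on tori of any dimension. The last section collects
examples.

Two of our arguments have direct predecessors. For systems of order $2$ the
necessity of the inclusion $E_2(\bfY)\subseteq E_2(\bfX)$ is
\cite[Theorem 6.4]{HM}, and our proof of necessity rests on the same
orthogonality phenomenon. The idea of obtaining dense range from an infinite
convex combination of simple Markov operators appears in \cite{FL}. The main
new ingredient is a count of orbits (Lemma \ref{l.count}), which allows such
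combinations to be controlled by finite determinants.

\medskip
\noindent\textbf{Terminology and Notation.}
As in \cite[Section 6]{HM}, all systems are invertible and separable. We may
therefore assume that they act on standard probability spaces. Every Koopman
operator is denoted by $T$, and $\T$ is the group of complex numbers of modulus
one.

An operator $M\colon\Ell(\bfX)\to\Ell(\bfY)$ is a \textbf{Markov operator} if
it is positive and preserves constants and integrals. It is
\textbf{intertwining} if $MT=TM$. We call $\bfY$ a \textbf{Markov quasi-factor}
of $\bfX$ if there is such an operator with dense range. If it can be chosen
injective as well, the systems are \textbf{Markov quasi-affine}. Factors are
considered up to isomorphism. Standard facts on Abelian groups and $\Ext$ can
be found in \cite{Fuc}. References to \cite{HM} follow the numbering of the
arXiv version dated 1 June 2017.

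\section{Preliminaries on Signatures and Systems}

\subsection{Signatures and chains}\label{ss.sig}

In this subsection and in Section 4 all groups, including subgroups of $\T$,
are written additively.

Following \cite{HM}, a \textbf{signature} consists of an Abelian group $H$, an
endomorphism $\Lambda$ such that $H$ is the union of the subgroups
$H_n:=\ker\Lambda^n$, and an embedding of $H_1$ into $\T$. We always require
$H$ to be \emph{countable and torsion-free}, and we regard $H_1$ as a subgroup
of $\T$. The \textbf{order} of $H$ is the least $n$ with $H=H_n$, or $\infty$
if there is none. A \textbf{morphism} $K\to H$ of signatures is a homomorphism
that commutes with $\Lambda$ and is the identity on $K_1$.

For $n\ge1$ we put
\[
E_n(H):=\Lambda^{n-1}H_n=H_1\cap\Lambda^{n-1}H .
\]
Then $\Lambda^{n-1}$ induces an isomorphism $H_n/H_{n-1}\cong E_n(H)$. By a
\textbf{chain} we mean a decreasing sequence $E=(E_n)_{n\ge1}$ of countable
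torsion-free subgroups of $\T$. Thus $(E_n(H))_n$ is a chain, called the chain
of $H$. A signature $K$ is \textbf{dominated} by a chain $E$ if
$E_n(K)\subseteq E_n$ for all $n$.

Every chain $E$ is the chain of a signature, namely of the \textbf{split
signature}
\[
S(E):=\bigoplus_{n\ge1}E_n,\qquad
\Lambda(a_1,a_2,a_3,\dots):=(a_2,a_3,\dots).
\]
For $a\in E_n$ we write $ae_n$ for the element of $S(E)$ with entry $a$ at
place $n$ and zeros elsewhere, and we identify $ae_1$ with $a$.

Let $K$ be dominated by $E$, and let $K'$ be a subgroup of $K$ containing
$K_1$. A homomorphism $\rho\colon K'\to E_1$ is \textbf{admissible} (for $E$)
if it is the identity on $K_1$ and
\[
\rho(K'\cap\Lambda^{n-1}K)\subseteq E_n\qquad(n\ge1).
\]
Note that the identity on $K'=K_1$ is admissible.

\begin{lemma}\label{l.basic}
\begin{enumerate}[\upshape a)]
\item If $u\colon K\to H$ is a morphism, then $u$ is injective and
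$E_n(K)\subseteq E_n(H)$ for all $n$. If the two chains coincide, then $u$ is
an isomorphism.
\item If $K$ is dominated by $E$, then the morphisms $K\to S(E)$ are precisely
the maps $k\mapsto(\rho(k),\rho(\Lambda k),\rho(\Lambda^2k),\dots)$ with $\rho$
admissible on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The map $K_n/K_{n-1}\to H_n/H_{n-1}$ induced by $u$ corresponds to the
inclusion of $E_n(K)$ into $E_n(H)$. By induction, $u\colon K_n\to H_n$ is
injective, and it is bijective if the chains coincide.

b) The maps in question are clearly morphisms. Conversely, let $u$ be a
morphism and let $\rho$ be its first coordinate. Then the $n$-th coordinate of
$u$ is $\rho\circ\Lambda^{n-1}$, so $\rho$ is admissible.
\end{proof}

\subsection{Systems with quasi-discrete spectrum}

Here and in Section 3 we use multiplicative notation. Let $\bfX$ be a totally
ergodic system. On the group of unimodular measurable functions consider the
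endomorphism $\Lambda f:=\overline f\,Tf$, and put
\[
G_n=G_n(\bfX):=\ker\Lambda^n,\qquad G=G(\bfX):=\bigcup_nG_n .
\]
The elements of $G$ are the \textbf{quasi-eigenfunctions}, and $G_1=\T$
consists of the constant ones. If $G$ is total in $\Ell(\bfX)$, then $\bfX$ is
a \textbf{QDS-system}. In that case $\sig(\bfX):=\Lambda G\cong G/G_1$ is a
signature, and its order is called the order of $\bfX$. Its chain is given by
\[
E_n(\bfX)=\Lambda^nG_{n+1}\cong G_{n+1}/G_n .
\]
In particular, $E_1(\bfX)$ is the group of eigenvalues of $T$.

For every non-constant $g\in G$ there are unique $n\ge1$ and
$\theta\in\T\setminus\{1\}$ with $\Lambda^ng=\theta$. We call $(n,\theta)$ the
\textbf{type} of $g$. A type $(n,\theta)$ occurs in $\bfX$ precisely when
$\theta\in E_n(\bfX)\setminus\{1\}$, and then $\theta$ is not a root of unity.

We shall use the following known results.

\begin{thm}\label{t.known}
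\begin{enumerate}[\upshape a)]
\item In a QDS-system, two quasi-eigenfunctions are either proportional or
orthogonal \cite[Corollary 5.4]{HM}.
\item Every signature is isomorphic to that of a QDS-system, and QDS-systems
are isomorphic if and only if their signatures are
\textup{(\cite{Abr}; \cite[Corollary 4.2, Theorem 4.4]{HM})}.
\item A QDS-system $\bfY$ is a factor of a QDS-system $\bfX$ if and only if
there is a morphism $\sig(\bfY)\to\sig(\bfX)$
\textup{(\cite[Theorem 5.6]{HM} together with b))}.
\item A Markov quasi-factor of a QDS-system is a QDS-system
\textup{(\cite[Theorem 3.1.4]{Pie}; \cite[Theorem 6.3]{HM})}.
\end{enumerate}
\end{thm}

By a), any set of representatives for $G/G_1$ is an orthonormal basis of
$\Ell(\bfX)$.

\section{Markov quasi-factors of systems with quasi-discrete spectrum}

Until Theorem \ref{t.class}, both $\bfX$ and $\bfY$ are QDS-systems. We begin
by showing that intertwining Markov operators respect types.

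\begin{lemma}\label{l.type}
Suppose that $E_1(\bfY)\subseteq E_1(\bfX)$, and let
$M\colon\Ell(\bfX)\to\Ell(\bfY)$ be an intertwining Markov operator. If
$g\in G(\bfY)$ has type $(n,\theta)$ and $f\in G(\bfX)$ satisfies
$\langle Mf,g\rangle\ne0$, then $f$ has type $(n,\theta)$.
\end{lemma}

\begin{proof}
Since $g$ is orthogonal to the constants, $f$ is not constant. Let $(m,\eta)$
be its type, and suppose that $(m,\eta)\ne(n,\theta)$. The operator $M$ comes
from a joining $\lambda$ of $\bfX$ and $\bfY$ (see \cite[Chapter 6]{Gla}), so
that
\[
\langle Mf,g\rangle=\int u\,\ud\lambda,\qquad
u(x,y):=f(x)\overline{g(y)} .
\]
Put $N:=\max(m,n)$. In the joined system, $\Lambda^Nu$ is a constant $c$. It
equals $\eta$, $\overline\theta$ or $\eta\overline\theta$ according as $m>n$,
$m<n$ or $m=n$. In each case $c\in E_1(\bfX)\setminus\{1\}$, so $c$ is not a
root of unity. Now
\[
T^ku=\prod_{j=0}^N(\Lambda^ju)^{\binom kj}\qquad(k\ge0).
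\]
Hence, at almost every point, $T^ku=\ex{p(k)}$ for a real polynomial $p$ of
degree $N\ge1$ with irrational leading coefficient. By Weyl's theorem the
Ces\`aro averages of $T^ku$ tend to zero almost everywhere. As $\lambda$ is
invariant, dominated convergence gives $\int u\,\ud\lambda=0$, a contradiction.
\end{proof}

\subsection*{Blocks}

For $j\ge1$ we define
\[
U_jg:=g\cdot\Lambda^jg\qquad(g\in G).
\]
These maps are commuting automorphisms of $G$. The inverse of $U_j$ is given by
the finite product $g\mapsto\prod_{i\ge0}(\Lambda^{ij}g)^{(-1)^i}$. They fix
the constants, preserve types, and restrict to automorphisms of every
$\Lambda$-invariant subgroup. By Theorem \ref{t.known}\,a) they extend to
commuting unitary operators on $\Ell(\bfX)$, and $U_1=T$.

On the functions of type $(n,\theta)$ we let $\Z^{n-1}$ act by
\[
U^k:=U_1^{k_1}\cdots U_{n-1}^{k_{n-1}}\qquad(k\in\Z^{n-1}).
\]
The next lemma shows that the number of orbits depends only on the chain.

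\begin{lemma}\label{l.count}
Let $\Gamma$ be a $\Lambda$-invariant subgroup of $G$ containing the constants,
and put $\Gamma_j:=\Gamma\cap G_j$ and $E_j(\Gamma):=\Lambda^j\Gamma_{j+1}$.
Let $\theta\in E_n(\Gamma)\setminus\{1\}$. Then $\Z^{n-1}$ acts freely on the
set of elements of $\Gamma$ of type $(n,\theta)$, taken modulo constants, and
the number of orbits is
\begin{equation}\label{e.count}
\prod_{i=1}^{n-1}\,[E_i(\Gamma):\langle\theta\rangle]\ \in\ \N\cup\{\infty\}.
\end{equation}
\end{lemma}

\begin{proof}
The elements of $\Gamma$ of type $(n,\theta)$ form a coset of $\Gamma_n$. For
$1\le j\le n$ let $\Omega_j$ be the set of cosets of $\Gamma_j$ contained in
it. We prove by descending induction on $j$ that $\Z^{n-j}$, acting through
$U_1,\dots,U_{n-j}$, acts freely on $\Omega_j$ with
$\prod_{i=j}^{n-1}[E_i(\Gamma):\langle\theta\rangle]$ orbits. The case $j=1$ is
the assertion, and the case $j=n$ is trivial since $\Omega_n$ is a single
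point.

Let $j<n$. The projection $\Omega_j\to\Omega_{j+1}$ commutes with every $U_i$.
The group $\Gamma_{j+1}/\Gamma_j$ acts simply transitively on each fibre, and
$\Lambda^j$ identifies this group with $E_j(\Gamma)$. If $g\in\Gamma$ has type
$(n,\theta)$, then $\Lambda^{n-j}g$ lies in $\Gamma_{j+1}$ and corresponds to
$\theta$ under this identification. So $U_{n-j}$ maps each fibre to itself and
acts on it as the translation by $\theta$. This action is free and has
$[E_j(\Gamma):\langle\theta\rangle]$ orbits.

By the induction hypothesis, $U_1,\dots,U_{n-j-1}$ generate a free action of
$\Z^{n-j-1}$ on $\Omega_{j+1}$. It follows that $\Z^{n-j}$ acts freely on
$\Omega_j$, and that exactly $[E_j(\Gamma):\langle\theta\rangle]$ of its orbits
lie over each orbit in $\Omega_{j+1}$.
\end{proof}

If $g$ has type $(n,\theta)$, then the functions $U^kg$, $k\in\Z^{n-1}$, are
orthonormal by the lemma. We call their closed linear span $B(g)$ a
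\textbf{block} of type $(n,\theta)$. Two blocks are equal or orthogonal, and
the number of blocks of type $(n,\theta)$ is given by \eqref{e.count} with
$\Gamma=G$.

\subsection*{Elementary Markov operators}

Let $f\in G(\bfX)$ have type $(n,\theta)$. For
$l=(l_0,\dots,l_{n-1})\in\Z^n$ put
\[
f^{[l]}:=\prod_{i=0}^{n-1}(\Lambda^if)^{l_i},\qquad\text{and let}\qquad
\Gamma_f:=\{cf^{[l]}: c\in\T,\ l\in\Z^n\}.
\]
Then $\Gamma_f$ is a $\Lambda$-invariant subgroup of $G(\bfX)$, since
\begin{equation}\label{e.shift}
\Lambda f^{[l]}=\theta^{l_{n-1}}f^{[(0,l_0,\dots,l_{n-2})]}.
\end{equation}
If $l\neq0$ and $l_i$ is its first nonzero entry, then $f^{[l]}$ has type
$(n-i,\theta^{l_i})$. Hence $E_j(\Gamma_f)=\langle\theta\rangle$ for $j\le n$,
and $E_j(\Gamma_f)$ is trivial for $j>n$. By Lemma \ref{l.count}, the elements
of $\Gamma_f$ of any given type lie in finitely many blocks, and those of type
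$(n,\theta)$ all lie in $B(f)$.

Moreover, $\int f^{[l]}=0$ for $l\neq 0$. So the $\T^n$-valued map
$(f,\Lambda f,\dots,\Lambda^{n-1}f)$ has the Haar measure as its distribution.
(It is a factor map onto one of Furstenberg's skew products \cite{Fur}.)
Composition with this map is an isometric Markov operator
$J_f\colon\Ell(\T^n)\to\Ell(\bfX)$ with $J_fz^l=f^{[l]}$.

For $f\in G(\bfX)$ and $g\in G(\bfY)$ of the same type we define the Markov
operator
\[
M_{f,g}:=J_gJ_f^*\colon\Ell(\bfX)\to\Ell(\bfY).
\]
It sends $cf^{[l]}$ to $cg^{[l]}$ and annihilates $G(\bfX)\setminus\Gamma_f$.
By \eqref{e.shift}, its restriction $\Gamma_f\to\Gamma_g$ is a group
isomorphism that commutes with $\Lambda$. The following properties are
immediate from these remarks.
\begin{enumerate}[(M1)]
\item $M_{f,g}$ commutes with all $U_j$. In particular, it is intertwining.
\item $M_{f,g}$ maps each quasi-eigenfunction of a given type to $0$ or to a
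quasi-eigenfunction of the same type, and these images lie in finitely many
blocks.
\item $M_{f,g}f=g$, and $M_{f,g}h=0$ if $h\in G(\bfX)$ has the same type as $f$
but $B(h)\ne B(f)$.
\end{enumerate}

Let $\calC(\bfX,\bfY)$ be the convex hull of all the operators $M_{f,g}$ and of
the trivial Markov operator $h\mapsto\int h$.

\begin{lemma}\label{l.perturb}
Suppose that $E_n(\bfY)\subseteq E_n(\bfX)$ for all $n$. Let
$M\in\calC(\bfX,\bfY)$, and let $g\in G(\bfY)$ be non-constant. Then there is
$N\in\calC(\bfX,\bfY)$ such that $g\in\overline{\ran}(M+\varepsilon N)$ for all
but finitely many $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $(n,\theta)$ be the type of $g$. By (M2) there are
$g_1=g,g_2,\dots,g_r\in G(\bfY)$ of this type, lying in distinct blocks, such
that $M$ maps every quasi-eigenfunction of type $(n,\theta)$ to a finite linear
combination of the functions $U^kg_j$.

By the hypothesis and \eqref{e.count}, the system $\bfX$ has at least as many
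blocks of type $(n,\theta)$ as $\bfY$. So we can choose
$f_1,\dots,f_r\in G(\bfX)$ of type $(n,\theta)$ in distinct blocks. Put
\[
N:=\frac1r\sum_{i=1}^rM_{f_i,g_i},\qquad M_\varepsilon:=M+\varepsilon N .
\]
There is an $r\times r$ matrix $P=(p_{ij})$ of Laurent polynomials in $n-1$
variables such that $Mf_i=\sum_jp_{ij}(U)g_j$. By (M3),
\[
M_\varepsilon f_i=\sum_{j=1}^r
\Bigl(p_{ij}(U)+\frac\varepsilon r\,\delta_{ij}\Bigr)g_j .
\]
Let $d_\varepsilon$ be the determinant of $P+\frac\varepsilon rI$, and let
$(q_1,\dots,q_r)$ be the first row of its adjugate matrix. By (M1),
\[
M_\varepsilon\sum_{i=1}^rU^kq_i(U)f_i=U^kd_\varepsilon(U)g
\qquad(k\in\Z^{n-1}).
\]

The value $d_\varepsilon(1,\dots,1)$ is a polynomial of degree $r$ in
$\varepsilon$. Hence, for all but finitely many $\varepsilon$, the Laurent
polynomial $d_\varepsilon$ is not zero, and so it vanishes only on a null
subset of $\T^{n-1}$. Then the functions $z^kd_\varepsilon$ form a total subset
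of $\Ell(\T^{n-1})$. (If $n=1$, then $d_\varepsilon$ is just a nonzero number.)
Applying the unitary operator $\Ell(\T^{n-1})\to B(g)$, $z^k\mapsto U^kg$, we
conclude that $B(g)\subseteq\overline{\ran}\,M_\varepsilon$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}[Markov quasi-factors]\label{t.class}
Let $\bfX$ be a QDS-system and let $\bfY$ be any system. The following are
equivalent:
\begin{enumerate}[\upshape(i)]
\item $\bfY$ is a Markov quasi-factor of $\bfX$.
\item $\bfY$ is a QDS-system and $E_n(\bfY)\subseteq E_n(\bfX)$ for all
$n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{t.known}\,d), $\bfY$ is a QDS-system. Let
$M$ be an intertwining Markov operator with dense range. Its adjoint is
injective and intertwining, so $E_1(\bfY)\subseteq E_1(\bfX)$. Given
$\theta\in E_n(\bfY)\setminus\{1\}$, choose $g\in G(\bfY)$ of type
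$(n,\theta)$. Since $G(\bfX)$ is total and $M$ has dense range,
$\langle Mf,g\rangle\ne0$ for some $f\in G(\bfX)$. By Lemma \ref{l.type} we
have $\theta\in E_n(\bfX)$.

(ii)$\Rightarrow$(i). Let $\overline\calC$ be the closure of
$\calC(\bfX,\bfY)$ in the operator norm. It is a nonempty complete metric space
consisting of intertwining Markov operators. For non-constant $g\in G(\bfY)$
and $m\in\N$, the set
\[
O(g,m):=\{M\in\overline\calC:\dist(g,\ran M)<1/m\}
\]
is open in $\overline\calC$. It is also dense. Indeed, if $M\in\calC(\bfX,\bfY)$
and $N$ is as in Lemma \ref{l.perturb}, then
$(1+\varepsilon)^{-1}(M+\varepsilon N)$ belongs to $O(g,m)$ for all small
$\varepsilon>0$, and it tends to $M$ as $\varepsilon\to0$.

Modulo constants there are only countably many $g$. By Baire's theorem, the
intersection of the sets $O(g,m)$ is residual in $\overline\calC$. For any $M$
in this intersection, the closure of $\ran M$ contains $G(\bfY)$, and hence $M$
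has dense range.
\end{proof}

\begin{cor}[Quasi-similarity]\label{c.sim}
For QDS-systems $\bfX$ and $\bfY$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\bfX$ and $\bfY$ are Markov quasi-similar.
\item $\bfX$ and $\bfY$ are Markov quasi-affine.
\item $E_n(\bfX)=E_n(\bfY)$ for all $n\ge1$.
\end{enumerate}
Every chain is the chain of some QDS-system.
\end{cor}

\begin{proof}
Taking adjoints gives (ii)$\Rightarrow$(i), and Theorem \ref{t.class} gives
(i)$\Rightarrow$(iii). Assume (iii). Since $M_{f,g}^*=M_{g,f}$, the map
$M\mapsto M^*$ is an isometry of $\overline{\calC(\bfX,\bfY)}$ onto
$\overline{\calC(\bfY,\bfX)}$. By the preceding proof, the operators with dense
range are residual in both spaces. So there is $M$ such that $M$ and $M^*$ both
have dense range, which is (ii). For the last assertion apply Theorem
\ref{t.known}\,b) to $S(E)$.
\end{proof}

Whether (i) and (ii) are equivalent for arbitrary systems was asked in
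\cite{FL}.

\section{Systems whose Markov quasi-factors are factors}

By Theorems \ref{t.class} and \ref{t.known}, the problem of this section is
purely algebraic, and we return to additive notation. For a torsion-free group
$A$ we write $\Q A:=\Q\otimes A$. We let $R(A)$ be the subring of $\Q$
generated by the numbers $1/p$, where $p$ runs through the primes with $pA=A$.
Then $A$ is an $R(A)$-submodule of $\Q A$.

Given a chain $E$, we put $R_n:=R(E_n)$ and $V:=\Q E_1$. The conditions
(C1)--(C3) are those stated in the Introduction.

\subsection*{Three algebraic lemmas}

The first lemma turns (C1) into the more explicit condition
\begin{equation}\label{e.free}
R_n\otimes E_{n+1}\ \text{is a free $R_n$-module for every } n\ge1 .
\end{equation}
Results of this kind are classical (cf.\ \cite{War} for groups of finite rank),
and we include a proof only for completeness.

\begin{lemma}\label{l.ext}
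Let $A$ and $B$ be countable torsion-free Abelian groups, and put $R:=R(B)$.
Then $\Ext(A,B)=0$ if and only if $R\otimes A$ is a free $R$-module.
\end{lemma}

\begin{proof}
For a torsion group $C$ we have $\Ext(C,B)\cong\Hom(C,\Q B/B)$. The group
$\Q B/B$ is divisible, and its $p$-component is nonzero precisely when
$1/p\notin R$. In particular $\Ext(R/\Z,B)=0$, whence $\Ext(R,B)=0$. So if
$R\otimes A$ is free, then $\Ext(R\otimes A,B)=0$, and this group maps onto
$\Ext(A,B)$.

Conversely, suppose that $\Ext(A,B)=0$. Let $A'\le A$ have finite rank $r$, let
$F\le A'$ be free of rank $r$, and put $C:=A'/F$. Then $\Ext(A',B)=0$, so the
countable group $\Hom(F,B)$ maps onto $\Ext(C,B)$. Thus $\Hom(C,\Q B/B)$ is
countable.

The group $C$ embeds into $(\Q/\Z)^r$. If $R\otimes C$ were infinite, then $C$
would contain either a group $\Z(p^\infty)$ with $1/p\notin R$, or a direct sum
of groups $\Z/p\Z$ over infinitely many such primes. Either subgroup has
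uncountably many homomorphisms into $\Q B/B$, and all of them extend to $C$. So
$R\otimes C$ is finite, and $R\otimes A'$ is finitely generated over $R$. By
Pontryagin's criterion, $R\otimes A$ is free.
\end{proof}

The second lemma is responsible for the sufficiency of our conditions.

\begin{lemma}[Extension]\label{l.extend}
Let $E$ be a chain satisfying {\upshape(C1)} and {\upshape(C2)}, and let $K$ be
a signature dominated by $E$. Suppose that $K$ has finite order or that $E$
satisfies {\upshape(C3)}. Let $K'\supseteq K_1$ be a pure subgroup of $K$ such
that $K'/K_1$ has finite rank. Then every admissible homomorphism $\rho$ on
$K'$ extends to an admissible homomorphism on $K$.
\end{lemma}

\begin{proof}
As $K$ is countable, it suffices to extend $\rho$ admissibly to a pure subgroup
$K''\supseteq K'$ with $K''/K'$ of rank one. Fix $v\in K''\setminus K'$ and
extend $\rho$ to a linear map $\Q K'\to V$. Each $w\in K''$ can be written
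uniquely as $w=r(w)v+w'$ with $r(w)\in\Q$ and $w'\in\Q K'$. By purity,
$r(w)=0$ only for $w\in K'$. For $x\in V$ define an extension of $\rho$ by
\[
\rho_x\colon K''\to V,\qquad \rho_x(w):=r(w)x+\rho(w').
\]
Put $F_n:=\Lambda^{n-1}K$ and $A_n:=r(K''\cap F_n)\le\Q$. Both sequences
decrease, and $A_1\neq0$. Call $x$ \emph{$n$-good} if
$\rho_x(K''\cap F_n)\subseteq E_n$. We need an $x$ that is $n$-good for all
$n$. If $A_n=0$, then $K''\cap F_n\subseteq K'$, and every $x$ is $n$-good.

\smallskip
\noindent\textbf{First step.} \emph{If $A_n\neq0$, then $E_{n+1}\neq0$, and
there is $w_n\in K''\cap F_n$ with $r_n:=r(w_n)\ne0$ such that $x$ is $n$-good
if and only if $\rho_x(w_n)\in E_n$.}

The map $\Lambda^{n-1}$ induces an isomorphism
$K/K_n\cong F_n/(K_1\cap F_n)$. This group is nonzero since $A_n\ne0$. Hence
$K_{n+1}\ne K_n$, and so $E_{n+1}\neq0$.

The group $K/K_n$ is the union of the groups $K_m/K_n$, $m>n$, and the
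successive quotients $E_m(K)$ are subgroups of $E_{n+1}$. By \eqref{e.free},
and since $R_n$ is a principal ideal domain, all the modules
$R_n\otimes E_m(K)$ are free. Therefore $R_n\otimes(K/K_n)$ is free.

The subgroup $(K''\cap F_n)/(K_1\cap F_n)$ of $F_n/(K_1\cap F_n)$ has finite
rank. So its tensor product with $R_n$ is finitely generated, and so is the
image $R_nA_n\subseteq\Q$ of that tensor product under $r$. Thus $R_nA_n$ is
cyclic, and we can choose $w_n\in K''\cap F_n$ such that $r(w_n)$ generates it.

Given $w\in K''\cap F_n$, there are integers $a,b$, with $b$ invertible in
$R_n$, such that $bw-aw_n\in K'\cap F_n$. If $\rho_x(w_n)\in E_n$, it follows
that $b\rho_x(w)\in E_n$, and hence $\rho_x(w)\in E_n$.

\smallskip
\noindent\textbf{Second step.} \emph{For every $N$ there is an $x$ that is
$n$-good for all $n\le N$.}

For $N=1$ solve $\rho_x(w_1)=0$. Suppose that $x$ is $n$-good for all $n\le N$.
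We may assume that $A_{N+1}\ne0$. Then $E_{N+2}\ne0$, so $E_N/E_{N+1}$ is
divisible by (C2). Let $d$ be a common denominator of $r_1,\dots,r_{N+1}$.
Since $w_{N+1}\in F_N$, we have $\rho_x(w_{N+1})\in E_N$. Hence there is
$y\in E_N$ with
\[
\rho_{x+dy}(w_{N+1})=\rho_x(w_{N+1})+dr_{N+1}y\in E_{N+1}.
\]
For $n\le N$ we still have $\rho_{x+dy}(w_n)=\rho_x(w_n)+dr_ny\in E_n$. So
$x+dy$ is $n$-good for all $n\le N+1$.

\smallskip
\noindent\textbf{Third step.} \emph{If $N$ is large enough, then every $N$-good
$x$ is $n$-good for all $n\ge N$.}

If $K$ has finite order, then $A_n=0$ for large $n$. If $E_n=E_N$ for all
$n\ge N$, the claim follows from $F_n\subseteq F_N$.

There remains the case $\bigcap_n\Q E_n=0$. The subspace $I:=\bigcap_n\Q F_n$
of $\Q K$ is $\Lambda$-invariant, and
\[
I\cap\Q K_1=\bigcap_n\Q E_n(K)=0 .
\]
Every nonzero $\Lambda$-invariant subspace meets $\ker\Lambda=\Q K_1$
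nontrivially, so $I=0$. The space $\Lambda(\Q K'')$ is finite-dimensional.
Therefore $\Lambda(\Q K'')\cap\Q F_n=0$ for all large $n$. For such $n$, every
$w\in K''\cap F_n$ satisfies $\Lambda w=0$, so that $A_n=0$.
\end{proof}

The third lemma says that every signature is of the form $\Lambda K$, where the
eigenvalues of $K$ may be prescribed.

\begin{lemma}\label{l.integrate}
Let $L$ be a signature, and let $B\supseteq L_1$ be a countable torsion-free
subgroup of $\T$. Then there is a signature $K$ with $K_1=B$ and a morphism
$j\colon L\to K$ with range $\Lambda K$. In particular, $E_{n+1}(K)=E_n(L)$ for
all $n\ge1$.
\end{lemma}

\begin{proof}
Put $P:=(B\oplus L)/\{(a,-a):a\in L_1\}$. The map $(b,l)\mapsto\Lambda l$ gives
an exact sequence $0\to B\to P\to\Lambda L\to0$. The restriction map
$\Ext(L,B)\to\Ext(\Lambda L,B)$ is onto. So there is an extension
\[
0\longrightarrow B\longrightarrow K\stackrel{q}{\longrightarrow}L
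\longrightarrow0
\]
whose part $q^{-1}(\Lambda L)$ over $\Lambda L$ can be identified with $P$. The
group $K$ is countable and torsion-free.

Let $j(l)\in P\subseteq K$ be the class of $(0,l)$. Then $j$ is injective, it
is the identity on $L_1$, and $qj=\Lambda$. Define $\Lambda_K:=jq$. This
endomorphism has kernel $B$ and range $jL$, and it satisfies
$\Lambda_Kj=j\Lambda$ and $\Lambda_K^{n+1}=j\Lambda^nq$. Hence $K$ is a
signature, and $E_{n+1}(K)=B\cap j\Lambda^{n-1}L=E_n(L)$.
\end{proof}

\subsection*{The characterization}

\begin{thm}[Characterization]\label{t.main}
Let $\bfX$ be a QDS-system with chain $E$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item Every Markov quasi-factor of $\bfX$ is a factor of $\bfX$.
\item Every signature dominated by $E$ carries an admissible homomorphism.
\item $E$ satisfies {\upshape(C1)}, {\upshape(C2)} and {\upshape(C3)}.
\end{enumerate}
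If these conditions hold, then $\sig(\bfX)\cong S(E)$, and every system that is
Markov quasi-similar to $\bfX$ is isomorphic to $\bfX$.
\end{thm}

\begin{proof}
Write $H:=\sig(\bfX)$ and $S:=S(E)$. By Theorems \ref{t.class} and
\ref{t.known}, assertion (i) means that every signature dominated by $E$ has a
morphism into $H$. By Lemma \ref{l.basic}\,b), assertion (ii) means the same
with $S$ in place of $H$. In the first case there is a morphism $S\to H$, and
in the second there is a morphism $H\to S$. Either one is an isomorphism by
Lemma \ref{l.basic}\,a). This proves (i)$\Leftrightarrow$(ii). It also proves
the final assertion, because (ii) depends only on the chain.

The implication (iii)$\Rightarrow$(ii) is Lemma \ref{l.extend} with $K'=K_1$.
We now assume (ii) and establish the three conditions in turn.

\smallskip
\noindent\textbf{Proof of (C1).}
Let $0\to E_n\to L\to E_{n+1}\to0$ be an extension. With the endomorphism
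$L\to E_{n+1}\subseteq E_n\to L$, the group $L$ becomes a signature with chain
$(E_n,E_{n+1},0,\dots)$. Apply Lemma \ref{l.integrate} successively with
$B=E_{n-1},\dots,E_1$. We obtain a signature $K$ with chain
$(E_1,\dots,E_{n+1},0,\dots)$ and a morphism $j\colon L\to K$ with range
$\Lambda^{n-1}K$. If $\rho$ is admissible on $K$, then $\rho j$ maps $L$ into
$E_n$ and is the identity on $E_n$. So the extension splits.

\smallskip
\noindent\textbf{Proof of (C2).}
Let $0\ne\theta\in E_{n+2}$, $y\in E_n$ and $m\in\N$. Extend $\Lambda$ from
$S_{n+1}$ to the group $K:=S_{n+1}\oplus\Z k$ by
\[
\Lambda k:=m\theta e_{n+1}+ye_n .
\]
Then $\Lambda^nk=m\theta e_2+ye_1$ and $\Lambda^{n+1}k=m\theta e_1$. So $K$ is
a signature with chain $(E_1,\dots,E_{n+1},\Z m\theta,0,\dots)$, and it is
dominated by $E$. Let $\rho$ be admissible on $K$. Since
$\theta e_2=\Lambda^{n-1}(\theta e_{n+1})$, we have
\[
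\rho(\theta e_2)\in E_n\qquad\text{and}\qquad
m\rho(\theta e_2)+y=\rho(\Lambda^nk)\in E_{n+1}.
\]
Hence $y\in mE_n+E_{n+1}$, which shows that $E_n/E_{n+1}$ is divisible.

\smallskip
\noindent\textbf{Proof of (C3).}
Suppose that (C3) fails. Then $E_n\ne E_{n+1}$ for infinitely many $n$, and
there is a nonzero $\theta\in E_2\cap\bigcap_n\Q E_n$. In particular, no $E_n$
is zero. For $j,n\ge1$ define the groups
\[
Q_j:=\{r\in\Q: r\theta\in E_{j+1}\},\qquad
D_n:=\{x\in V: Q_jx\subseteq E_j\text{ for all }j\le n\}.
\]
Each $Q_j$ is nonzero. Since $1\in Q_1$, we have
$E_1\supseteq D_1\supseteq D_2\supseteq\cdots$.

We claim that $D_n=D_{n+1}$ implies $E_n=E_{n+1}$. By \eqref{e.free}, each
$R_jQ_j$ is a cyclic $R_j$-module. So there is $d\in\N$ with
$dQ_j\subseteq R_j$ for all $j\le n$, and then $dE_n\subseteq D_n$. Choose a
nonzero integer $m\in Q_{n+1}$, so that $mD_{n+1}\subseteq E_{n+1}$. If
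$D_n=D_{n+1}$, then $md$ annihilates $E_n/E_{n+1}$. This group is divisible by
(C2), so it is zero. The claim follows.

Thus $D_n\ne D_{n+1}$ for infinitely many $n$. Consequently, there are
$x_n\in D_n$ such that, with $s_n:=x_1+\dots+x_{n-1}$,
\begin{equation}\label{e.empty}
\bigcap_{n\ge1}(s_n+D_n)=\emptyset .
\end{equation}
To see this, enumerate the countable set $V$. At the $i$-th index $n$ with
$D_n\ne D_{n+1}$, choose $x_n\in D_n$ such that $s_n+x_n+D_{n+1}$ misses the
$i$-th element of $V$. At all other indices put $x_n:=0$.

Put $v:=\theta e_2$, and consider the pure subgroup $K':=E_1e_1\oplus Q_1v$ of
the signature $S_{n+1}$. Its intersection with $\Lambda^{j-1}S_{n+1}$ equals
$E_je_1\oplus Q_jv$ for $j\le n$, and it is contained in $E_je_1$ for $j>n$.
Hence the map $ae_1+rv\mapsto a+rx$ is admissible on $K'$ if and only if
$x\in D_n$. Since $S_{n+1}$ has finite order, Lemma \ref{l.extend} yields
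\begin{equation}\label{e.D}
D_n=\{\rho(v):\rho\text{ is admissible on }S_{n+1}\}.
\end{equation}
Take an admissible $\rho$ on $S_{n+1}$ with $\rho(v)=x_n$. The corresponding
morphism $u_n\colon S_{n+1}\to S$ from Lemma \ref{l.basic}\,b) has its range in
$S_{n+1}$, and $u_n(v)=v+x_ne_1$.

Let $K$ be the inductive limit of the sequence
\[
S_2\stackrel{u_1}{\longrightarrow}S_3\stackrel{u_2}{\longrightarrow}S_4
\stackrel{u_3}{\longrightarrow}\cdots,
\]
with canonical maps $i_n\colon S_{n+1}\to K$. All the $u_n$ are morphisms, and
therefore injective. So $K$ is a signature with chain $E$, and the $i_n$ are
morphisms. Moreover, $i_1(v)=i_n(v+s_ne_1)$ for all $n$.

By (ii) there is an admissible $\rho$ on $K$. Then $\rho i_n$ is admissible on
$S_{n+1}$, and \eqref{e.D} gives
\[
\rho(i_1(v))=s_n+\rho(i_n(v))\in s_n+D_n\qquad(n\ge1).
\]
This contradicts \eqref{e.empty}.
\end{proof}

In two important cases the conditions become simpler.

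\begin{cor}\label{c.special}
Let $\bfX$ be a QDS-system with chain $E$.
\begin{enumerate}[\upshape a)]
\item Suppose that $\bfX$ has order at most $2$. Then all its Markov
quasi-factors are factors if and only if $R_1\otimes E_2$ is a free
$R_1$-module. This holds, in particular, if $E_2$ is free or $E_1$ is
divisible.
\item Suppose that $E_1$ is finitely generated. Then all Markov quasi-factors
of $\bfX$ are factors if and only if $E_n=E_{n+1}$ whenever $E_{n+2}\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
In a), the conditions (C2) and (C3) hold trivially, and \eqref{e.free} is
trivial for $n\geq2$. In b), all $E_n$ are free, so (C1) holds. A finitely
generated divisible group is zero, so (C2) takes the stated form. It then
implies that the chain is eventually constant.
\end{proof}

Subgroups of free Abelian groups are free, so part a) contains
\cite[Theorem 6.7]{HM}.

\section{Examples}

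Throughout this section $\alpha$ is irrational, and tori are written additively
mod $1$.

\begin{exa}[Furstenberg's skew products]
Let $1\le d\le\infty$, and consider the map
\[
(x_1,x_2,x_3,\dots)\mapsto(x_1+\alpha,\ x_2+x_1,\ x_3+x_2,\ \dots)
\]
of the $d$-dimensional torus. This is a QDS-system whose quasi-eigenfunctions
are the constant multiples of characters. Its group $E_n$ is
$\langle\ex{\alpha}\rangle$ for $n\le d$, and it is trivial for $n>d$. By
Corollary \ref{c.special}\,b), every Markov quasi-factor is a factor. For
$d\le2$ this was shown in \cite{HM}.
\end{exa}

\begin{exa}[The three-dimensional torus]\label{x.torus}
For $c\in\{0,1\}$ let $\bfX_c$ be the system given by
\[
(x,y,z)\mapsto(x+\alpha,\ y+2x,\ z+2y+cx).
\]
The characters $\chi_{k,l,m}:=\ex{(kx+ly+mz)}$ satisfy
\[
\Lambda\chi_{k,l,m}=\ex{k\alpha}\,\chi_{2l+cm,\,2m,\,0},
\]
so they are quasi-eigenfunctions. If $(l,m)\ne(0,0)$, then the functions
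$T^j\chi_{k,l,m}$, $j\in\Z$, are pairwise orthogonal. Hence a function fixed by
a power of $T$ depends only on $x$, and so it is constant. Thus $\bfX_c$ is a
QDS-system. By Theorem \ref{t.known}\,a), every quasi-eigenfunction is a
multiple of a character. For both values of $c$ we find that $E_4$ is trivial
and
\[
E_1=\langle\ex{\alpha}\rangle,\qquad
E_2=\langle\ex{\cdot 2\alpha}\rangle,\qquad
E_3=\langle\ex{\cdot 4\alpha}\rangle .
\]
By Corollary \ref{c.sim}, the systems $\bfX_0$ and $\bfX_1$ are Markov
quasi-affine.

On the other hand, $H=\sig(\bfX_c)$ is isomorphic to $\Z^3$ with
$\Lambda(k,l,m)=(2l+cm,2m,0)$. Therefore
\[
H/\Lambda H\cong
\begin{cases}
\Z/2\Z\oplus\Z/2\Z\oplus\Z&\text{if }c=0,\\
\Z/4\Z\oplus\Z&\text{if }c=1 .
\end{cases}
\]
So the two signatures are not isomorphic. By Lemma \ref{l.basic}\,a) and
Theorem \ref{t.known}\,c), neither system is a factor of the other. In this
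example (C2) fails, while (C1) and (C3) hold.
\end{exa}

\begin{exa}[Order two]
A signature with chain $(E_1,E_2,0,\dots)$ is the same as a group extension of
$E_2$ by $E_1$, and morphisms between such signatures are the same as
equivalences of extensions. So the isomorphism classes within the corresponding
Markov quasi-similarity class are in bijection with $\Ext(E_2,E_1)$.

Let $1,\alpha,\beta$ be rationally independent, and take for $E_1$ and $E_2$
the images in $\T$ of $\Z[\frac12]\alpha+\Z\beta$ and $\Z[\frac12]\alpha$. Then
$\Ext(E_2,E_1)$ contains $\Ext(\Z[\frac12],\Z)$, which is the group of $2$-adic
integers modulo $\Z$. We obtain a continuum of Markov quasi-similar systems of
order $2$, none of which is a factor of another. In particular, the freeness
hypothesis in \cite[Theorem 6.7]{HM} cannot simply be omitted. In this example
only (C1) fails.
\end{exa}

\begin{exa}[Infinite order]
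Let $R_n\subseteq\Q$ be the ring generated by the numbers $1/p$ for all primes
$p>n$, and let $E_n$ be the image of $R_n\alpha$ in $\T$. Then $R(E_n)=R_n$ and
$R_n\otimes E_{n+1}\cong R_n$. Each quotient $E_n/E_{n+1}$ is either trivial or
a group $\Z(p^\infty)$. So (C1) and (C2) hold, but (C3) does not.

Let $\bfX$ be a QDS-system with this chain. Then $\bfX$ has a Markov
quasi-factor that is not a factor. It is nevertheless the inverse limit of the
factors generated by the groups $G_{N+1}(\bfX)$. These have the chains
$(E_1,\dots,E_N,0,\dots)$, so all their Markov quasi-factors are factors.
\end{exa}

\end{document}
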